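\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym,amsfonts}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem{cor}{Corollary}
\newcommand{\qed}{\hfill $\Box$}

\title{Cyclotomic polynomials with many prime factors\\ of comparable size are never flat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A cyclotomic polynomial $\Phi_n(x)$ is flat if all its coefficients
lie in $\{-1,0,1\}$. It is an old problem whether this can happen when $n$ has
arbitrarily many prime factors. We show that if $j\ge 64$ of the prime factors
of $n$ lie in an interval $[P,P^2]$, then $\Phi_n$ has a coefficient of
absolute value at least $P^{3^{j/2}/(300j^3)}$. Nothing is assumed about the
size of $P$, about congruences, or about the other prime factors of $n$. The
same bound holds for the largest difference of neighboring coefficients and for
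the inverse cyclotomic polynomial. Consequently, if $\Phi_n$ is flat, then the
prime factors of $n$ grow at least doubly exponentially. For such $n$ the
problem remains open.\\
\indent As applications we show that the height is close to maximal for every
$n$ with many prime factors, all of nearly the same logarithmic size, and that
Maier's lower bound for almost all integers is inherited by all their multiples.
\end{abstract}

\section{Introduction}
Let $n>1$. We write the $n$th cyclotomic polynomial as
$$\Phi_n(x)=\prod_{d|n}(1-x^d)^{\mu(n/d)}=\sum_{i\in\mathbb Z}a_n(i)x^i,$$
and put
$$A(n)=\max_i|a_n(i)|,\qquad D(n)=\max_i|a_n(i)-a_n(i-1)|.$$
The number $A(n)$ is the {\it height} of $\Phi_n$. The height of the inverse
cyclotomic polynomial $\Psi_n(x)=(x^n-1)/\Phi_n(x)$, studied by Moree
\cite{Moree}, is denoted by $A'(n)$. Prime factors are always counted without
multiplicity, and $\omega(n)$ is their number. The number of odd prime factors
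of $n$ is the {\it order} of $\Phi_n$.
\begin{Def}
A polynomial of height one is called flat. If $D(n)=1$, then $\Phi_n$ has the
jump one property.
\end{Def}
All cyclotomic polynomials of order at most two are flat. If $n$ is a product
of three distinct odd primes, then $A(n)$ can be arbitrarily large, but Gallot
and Moree \cite{GM} proved that $\Phi_n$ always has the jump one property.
Bachman \cite{B1} and Kaplan \cite{K1} found infinite families of flat
polynomials of order three, and Kaplan \cite{K2} found one of order four. No
flat polynomial of higher order is known, and Elder \cite{Elder} conjectured
that there is none. It is not even known whether the order of a flat cyclotomic
polynomial is bounded, see Bachman \cite{B2}.

To exclude flatness one needs lower bounds for $A(n)$ that hold for {\it every}
$n$ of a given kind, and there are few of these. Schur (see \cite{Lehmer})
observed that $A(p_1\cdots p_k)\ge k-1$ if $k$ is odd and
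$p_1<\cdots<p_k<p_1+p_2$. His argument fails as soon as a small prime factor is
added. The much larger heights obtained by Erd\H{o}s \cite{Erdos}, Vaughan
\cite{Vaughan}, Bateman, Pomerance and Vaughan \cite{BPV} and Bzdega
\cite{Bzdega} come from specially chosen primes, and Maier's bound \cite{Maier}
has an exceptional set. The closest earlier result is due to Konyagin, Maier and
Wirsing \cite{KMW}: if $C>2/\log 2$ and $\delta>0$, then
$$\log A(n)>(\log n)^{(C\log 2)/2-\delta}$$
for all large squarefree $n$ with $\omega(n)\ge C\log\log n$. In any given order
this condition is met by only finitely many squarefree $n$.

Our main result asks only that some of the prime factors have comparable
logarithms. It covers the three quantities above at once, so we put
$$H(n)=\min\{A(n),D(n),A'(n)\}.$$
\begin{Thm}
\label{main}
Let $j\ge 64$. If $n$ has at least $j$ prime factors in the interval $[P,P^2]$,
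then
$$\log H(n)\ge \frac{3^{j/2}}{300j^3}\log P.$$
\end{Thm}
The other prime factors of $n$ may be smaller than $P$ or larger than $P^2$, and
there may be any number of them. This is not a formality, since the height is
not monotone under divisibility.

The interval may in fact be very much longer.
\begin{Thm}
\label{long}
There is an absolute constant $j_0$ with the following property. Let $j\ge j_0$,
$P\ge 2$ and $\lambda=1.17^j$. If $n$ has at least $j$ prime factors in
$[P,P^{\lambda}]$, then $H(n)\ge P^{j^2\lambda}$.
\end{Thm}
\begin{cor}
\label{growth}
Let $p_1<\cdots<p_k$ be the prime factors of $n$. Suppose that $\Phi_n$ is flat,
or has the jump one property, or that $\Psi_n$ is flat. Then, whenever the
indices lie between $1$ and $k$,
$$p_{i+63}>p_i^2,\qquad\text{and}\qquad
p_{i+j-1}>p_i^{1.17^j}\quad\text{for }j\ge j_0.$$
In particular $k\le 63\big(1+\log_2(\log p_k/\log p_1)\big)$.
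\end{cor}
Here $\log_2$ is the logarithm to base $2$. Thus, for each $\lambda$, the flat
$\Phi_n$ with $p_k\le p_1^{\lambda}$ have bounded order. We do not settle the
problem in general; what is left is described in Section 6.

The idea of working inside the unit disc goes back to Erd\H{o}s \cite{Erdos},
and the use of a Mellin transform to Vaughan \cite{Vaughan}. Groups of primes of
similar logarithmic size also underlie Maier's work \cite{Maier}. What we add is
a way of discarding unwanted prime factors by averaging over roots of unity
(Section 2). In Section 3 this is combined with Vaughan's method. In Section 4
we prove Theorems \ref{main} and \ref{long} by passing to a scale at which the
discarded primes cost little. Section 5 contains two applications, and Section 6
deals with coefficient convexity. For a survey of cyclotomic coefficients see
Sanna \cite{Sanna}.

\section{Discarding prime factors}
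Let $n_0$ be the product of the prime factors of $n$. Since
$\Phi_n(x)=\Phi_{n_0}(x^{n/n_0})$ and $\Psi_n(x)=\Psi_{n_0}(x^{n/n_0})$, we have
$A(n)=A(n_0)$ and $A'(n)=A'(n_0)$, and $D(n)=A(n)$ if $n\ne n_0$. Hence
$H(n)\ge H(n_0)$. In proving lower bounds for $H(n)$ we may and do assume that
$n$ is squarefree.
\begin{Lem}
\label{disc}
There is a sign $\epsilon=\epsilon(n)\in\{-1,1\}$ such that
$$|\Phi_n(z)|^{\epsilon}\le H(n)(1-|z|)^{-2}\qquad(|z|<1).$$
\end{Lem}
{\it Proof}. The power series $\Phi_n(z)$, $(1-z)\Phi_n(z)$ and
$$1/\Phi_n(z)=-\Psi_n(z)(1+z^n+z^{2n}+\cdots)$$
have their coefficients bounded by $A(n)$, $D(n)$ and $A'(n)$, respectively. Use
the series for which this bound is least. \qed\\

The first way of discarding primes suits the large ones.
\begin{Lem}
\label{norm}
Let $n=mQ$ with $m>1$. Then, for $|z|<1$,
$$\frac{\varphi(Q)}{Q}\,\epsilon\log|\Phi_m(z)|\le
\log H(n)-2\log(1-|z|^{1/Q}).$$
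\end{Lem}
{\it Proof}. For each primitive $n$th root of unity $\alpha$ we have
$\prod_{\xi^Q=1}|\xi x-\alpha|=|x^Q-\alpha^Q|$, and $\alpha^Q$ runs $\varphi(Q)$
times over the primitive $m$th roots of unity. Hence
\begin{equation}
\label{normid}
\prod_{\xi^Q=1}|\Phi_{mQ}(\xi x)|=|\Phi_m(x^Q)|^{\varphi(Q)}.
\end{equation}
Choose $x$ with $x^Q=z$ and apply Lemma \ref{disc} to each factor on the left.
\qed\\

If $Q$ has many small prime factors, then $\varphi(Q)/Q$ is small. For such
primes we average over the primitive roots of unity only.
\begin{Lem}
\label{prim}
Let $mQ$ be squarefree and $m>1$. For $d|Q$ put
$w_d=\varphi(Q)^{-1}\prod_{p|d}(p-2)$. Then $w_d\ge 0$, $\sum_{d|Q}w_d=1$, and
for $|x|<1$ we have
$$\frac{1}{\varphi(Q)}\sum_{\xi}\log|\Phi_{mQ}(\xi x)|
=\sum_{d|Q}w_d\log|\Phi_m(x^d)|,$$
where $\xi$ runs over the primitive $Q$th roots of unity.
\end{Lem}
{\it Proof}. The assertions about $w_d$ are clear. If $Q=p$ is prime, divide
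(\ref{normid}) by $|\Phi_{mp}(x)|=|\Phi_m(x^p)/\Phi_m(x)|$ to get
$$\prod_{\xi^p=1,\ \xi\ne 1}|\Phi_{mp}(\xi x)|=|\Phi_m(x^p)|^{p-2}|\Phi_m(x)|.$$
If $Q=pQ'$, apply this with $mQ'$ and $\xi'x$ in place of $m$ and $x$, and
multiply over the primitive $Q'$th roots of unity $\xi'$. These are permuted by
$\xi'\mapsto\xi'^p$, so the result follows by induction on $\omega(Q)$. \qed

\section{Vaughan's method reconsidered}
We now split the prime factors of $n$ into three classes. Those of $Q_1$ are
discarded by Lemma \ref{prim}, those of $Q_2$ by Lemma \ref{norm}, and those of
$m$ are kept.
\begin{Lem}
\label{mellin}
Let $n=mQ_1Q_2$ with $m>1$, and put $\rho=\varphi(Q_2)/Q_2$. Let $s=\sigma+it$
with $\sigma>0$ and $|s|\le 1$. Then
$$\log H(n)\ge \frac{\rho\sigma}{6|s|^2}(1-|s|\log Q_1)\prod_{p|m}|1-p^{-s}|
-2\log Q_2-\frac{6}{\sigma}.$$
\end{Lem}
{\it Proof}. Take the weights $w_d$ of Lemma \ref{prim} with $Q=Q_1$, and put
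$$L(u)=\epsilon\sum_{d|Q_1}w_d\log\Phi_m(e^{-du})\qquad(u>0).$$
By Lemma \ref{prim}, $L(u)$ is a mean of values $\epsilon\log|\Phi_{mQ_1}(z)|$
with $|z|=e^{-u}$. Since $(1-e^{-v})^{-1}\le 1+1/v$ for $v>0$, Lemma \ref{norm}
gives
\begin{equation}
\label{small}
L(u)\le \rho^{-1}\big(\log H(n)+2\log(2Q_2/u)\big)\qquad(0<u\le 1).
\end{equation}
For $0<x\le 1/e$ we have
$$|\log\Phi_m(x)|\le-\sum_{d\ge1}\log(1-x^d)\le \frac{x}{(1-x)^2}\le 3x,$$
and so
\begin{equation}
\label{large}
|L(u)|\le 3e^{-u}\qquad(u\ge 1).
\end{equation}
From $\int_0^{\infty}\log(1-e^{-du})u^{s-1}du=-\Gamma(s)\zeta(1+s)d^{-s}$ we
obtain
\begin{equation}
\label{transform}
\widehat L(s):=\int_0^{\infty}L(u)u^{s-1}du
=\pm\Gamma(s)\zeta(1+s)\Big(\sum_{d|Q_1}w_dd^{-s}\Big)\prod_{p|m}(1-p^{-s}),
\end{equation}
the integral being absolutely convergent. In particular
$|\widehat L(\sigma)|\le\Gamma(\sigma)\zeta(1+\sigma)\le 2/\sigma^2$.

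First we bound $|\widehat L(s)|$ from above. As $|L|=2\max(L,0)-L$, it follows
from (\ref{small}) and (\ref{large}) that
$$|\widehat L(s)|\le\frac{2}{\rho}\Big(\frac{\log H(n)+2\log(2Q_2)}{\sigma}
+\frac{2}{\sigma^2}\Big)+\frac{6}{e}+\frac{2}{\sigma^2}.$$
Since $\rho\le 1$, $\sigma\le 1$ and $2\log 2+2+3/e+1<6$, this implies
\begin{equation}
\label{upper}
\frac{\rho\sigma}{2}|\widehat L(s)|\le\log H(n)+2\log Q_2+\frac{6}{\sigma}.
\end{equation}

Next we bound the factors in (\ref{transform}) from below. As
$|1-d^{-s}|\le|s|\log d$, the sum over $d$ has modulus at least $1-|s|\log Q_1$.
The usual integral formula for $\zeta$ gives
$$s^2\Gamma(s)\zeta(1+s)=\Gamma(2+s)\Big(1-s\int_1^{\infty}\{x\}x^{-2-s}dx\Big).$$
The last integral has modulus at most
$\int_1^{\infty}\{x\}x^{-2}dx=1-\gamma<1/2$, with $\gamma$ Euler's constant.
Furthermore
$$|\Gamma(2+s)|^2=\Gamma(2+\sigma)^2\prod_{r\ge 2}
\Big(1+\frac{t^2}{(r+\sigma)^2}\Big)^{-1}\ge e^{1-\pi^2/6}>\frac49.$$
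Hence $|\Gamma(s)\zeta(1+s)|\ge 1/(3|s|^2)$. Inserting these estimates in
(\ref{upper}) completes the proof. \qed

\subsection{Integers whose prime factors are well spread}
For $v>0$ put
$$N(v)=\#\{p|n:\ v/2\le\log p\le v\}.$$
\begin{Def}
We call $n$ $(J,y)$-spread if $N(v)\le J$ for $v\ge y$, and
$N(v)\le J+2\log_2(y/v)$ for $0<v\le y$.
\end{Def}
Such an $n$ can have arbitrarily many prime factors. Nevertheless we can select
any $J$ or fewer of those below $e^y$ and ignore the rest, at a cost that is
polynomial in $J$.
\begin{Lem}
\label{spread}
Let $J\ge 64$ and let $n$ be $(J,y)$-spread. Let $R$ be a non-empty set of at
most $J$ prime factors of $n$, none exceeding $e^y$. If $t\le 0.9$ and
$1\le ty\le 2^{J/2}$, then
$$\log H(n)\ge y\Big(\frac{1}{30J^3(ty)^2}\prod_{p\in R}|1-p^{-it}|-5J^3\Big).$$
\end{Lem}
{\it Proof}. Put
$$\sigma=\frac{2}{Jy},\qquad s=\sigma+it,\qquad y_1=\frac{1}{J^2t},\qquad y_2=J^2y.$$
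Then $\sigma\le t/32$, so $|s|^2\le 1.001t^2<1$. Among the prime factors of $n$
outside $R$, let $Q_1$ be the product of those with $\log p\le y_1$ and $Q_2$
the product of those with $y_1<\log p\le y_2$. Thus $m=n/(Q_1Q_2)$ is composed
of the primes in $R$ and the prime factors with $\log p>y_2$. We estimate the
terms in Lemma \ref{mellin} one by one. Since $J\ge 64$, we have
$4\log_2J\le 3J/8$, and hence
\begin{equation}
\label{count}
J+2\log_2(y/y_1)=J+2\log_2(J^2ty)\le 19J/8.
\end{equation}
-{\tt The primes dividing $Q_1$}: By (\ref{count}) we have
$N(2^{-r}y_1)\le 19J/8+2r$ for $r\ge 0$. Therefore
$$\log Q_1\le\sum_{r\ge 0}(19J/8+2r)2^{-r}y_1=(19J/4+4)y_1\le 5Jy_1,$$
and so $1-|s|\log Q_1\ge 1-5.005/J>0.92$.\\
-{\tt The primes dividing $Q_2$}: The interval $(y_1,y_2]$ is covered by the
intervals $[v/2,v]$ with $v=2^{-r}y_2>y_1$ and $r\ge 0$. There are at most
$1+\log_2(J^4ty)\le J$ such $v$, and $N(v)\le 19J/8$ for each of them by
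(\ref{count}). It follows that
$$\rho\ge\frac{1}{\omega(Q_2)+1}\ge\frac{1}{3J^2}.$$
On summing $vN(v)$ separately over $v\ge y$ and $v<y$ we get
$\log Q_2\le 2J^3y+6Jy$. Hence
$$2\log Q_2+6/\sigma\le(4J^3+15J)y\le 5J^3y.$$
-{\tt The primes with $\log p>y_2$}: For these
$$\sum p^{-\sigma}\le\sum_{r\ge 0}J\exp(-2^r\sigma y_2)
=J\sum_{r\ge0}\exp(-2^{r+1}J)<0.01,$$
so together they contribute a factor at least $0.99$ to
$\prod_{p|m}|1-p^{-s}|$.\\
-{\tt The primes in $R$}: The identity
$|1-be^{i\theta}|^2=(1-b)^2+b|1-e^{i\theta}|^2$ shows that
$|1-p^{-s}|\ge p^{-\sigma/2}|1-p^{-it}|$. Moreover
$\prod_{p\in R}p^{-\sigma/2}\ge e^{-\sigma Jy/2}=1/e$.

The result now follows from Lemma \ref{mellin}, because
$$\frac{2\cdot 0.92\cdot 0.99}{3\cdot 6\cdot 1.001\cdot e}>\frac{1}{30}.$$
\qed

\section{Proof of the main results}
For integers $J\ge 64$ put $W(J)=3^{J/2}/J^3$. Since $\sqrt3(64/65)^3>\sqrt2$,
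and $3^{J/2}/J^6$ is increasing with $3^{32}/64^6>26000$, we have
\begin{equation}
\label{weight}
W(J+1)\ge\sqrt2\,W(J),\qquad W(J)\ge 26000J^3.
\end{equation}
The primes given in Theorem \ref{main} need not be the ones we use. If another
group of prime factors would be expensive to discard, then that group gives a
better bound, and we use it instead.\\

\noindent{\it Proof of Theorem \ref{main}}. The function $N$ is a finite sum of
indicator functions of closed intervals. Hence $vW(N(v))$ attains a maximum on
the set $\{v:N(v)\ge 64\}$, say at $v=y$. Put $J=N(y)$. Since $N(2\log P)\ge j$,
we have
\begin{equation}
\label{better}
yW(J)\ge 2W(j)\log P.
\end{equation}
If $N(v)>J$, then (\ref{weight}) and the choice of $y$ give
$$2^{(N(v)-J)/2}\le\frac{W(N(v))}{W(J)}\le\frac yv.$$
This forces $v<y$ and $N(v)\le J+2\log_2(y/v)$. Thus $n$ is $(J,y)$-spread.

Let $R$ consist of the $J$ prime factors with $y/2\le\log p\le y$, and put
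$t=4\pi/(3y)$. The $64$th prime is $311$, so $y\ge\log 311$ and $t<0.9$. For
$p\in R$ we have $2\pi/3\le t\log p\le 4\pi/3$, and therefore
$|1-p^{-it}|\ge\sqrt3$. As $30(4\pi/3)^2<530$, Lemma \ref{spread} and
(\ref{weight}) yield
$$\log H(n)\ge yW(J)\Big(\frac1{530}-\frac5{26000}\Big)\ge\frac{yW(J)}{600}.$$
By (\ref{better}) the proof is complete. \qed\\

In a long interval no single $t$ suits all the primes. We take a $t$ that is
good on average and keep only the primes that it suits. With
$\log^+x=\max(\log x,0)$, the relevant constant is
$$M=\frac1{2\pi}\int_0^{2\pi}\log^+|1-e^{i\theta}|\,d\theta=0.3230\ldots,$$
the logarithmic Mahler measure of $1+x+y$, which was evaluated by Smyth
\cite{Smyth}.\\

\noindent{\it Proof of Theorem \ref{long}}. Throughout, $j$ exceeds a
sufficiently large absolute constant. Put $y=\lambda\log P$. We have to show
that $\log H(n)\ge j^2y$.

Suppose first that $n$ is not $(j,y)$-spread. Then there is a $v\ge y$ with
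$N(v)>j$, or a $v\le y$ with $N(v)>j+2\log_2(y/v)$. In both cases
$vW(N(v))\ge yW(j)$ by (\ref{weight}). Theorem \ref{main}, applied to the
interval $[e^{v/2},e^v]$, then gives
$$\log H(n)\ge vW(N(v))/600\ge yW(j)/600\ge j^2y.$$

Now suppose that $n$ is $(j,y)$-spread. Put $K=10^4$, $\ell=\max(K,\log P)$ and
$T=0.9K/\ell$. Fix $j$ prime factors of $n$ in $[P,P^{\lambda}]$, and let $S$
consist of those among them with $\log p\ge\ell$. Then $\#S\ge j-e^K$. Let
$p\in S$. As $t$ runs over $[T/2,T]$, the number $t\log p$ runs over an interval
of length at least $4500$. On retaining only complete periods we see that the
mean value of $\log^+|1-p^{-it}|$ is at least
$$M(1-2\pi/4500)>\log 1.38.$$
Hence for some $t\in[T/2,T]$ the set $R=\{p\in S:|1-p^{-it}|>1\}$ satisfies
$$\prod_{p\in R}|1-p^{-it}|\ge 1.38^{\,j-e^K}>1.$$
We have $t\le 0.9$ and $0.45\lambda\log 2\le ty\le K\lambda$, so that
$1\le ty\le 2^{j/2}$. Lemma \ref{spread} with $J=j$ gives
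$$\log H(n)\ge y\Big(\frac{1.38^{\,j-e^K}}{30j^3K^2\lambda^2}-5j^3\Big).$$
Since $\lambda^2=1.3689^j$, the right hand side exceeds $j^2y$ for large $j$.
\qed\\

\noindent{\it Proof of Corollary \ref{growth}}. The hypothesis says that
$H(n)=1$. Take $P=p_i$ in Theorems \ref{main} and \ref{long} to get the two
displayed inequalities. With $r=\lfloor(k-1)/63\rfloor$ the first of them gives
$\log p_k\ge 2^r\log p_1$, and $k\le 63(r+1)$. \qed

\section{Two applications}
Bateman, Pomerance and Vaughan \cite{BPV} proved that
\begin{equation}
\label{bpv}
A(p_1\cdots p_k)\le\prod_{i=1}^{k-2}p_i^{2^{k-i-1}-1}
\end{equation}
for odd primes $p_1<\cdots<p_k$. For $k$ primes in $[P,P^2]$ this gives
$\log A(n)\le 2^k\log P$. Hence the base $\sqrt3$ in Theorem \ref{main} cannot
be replaced by any number greater than $2$. It is known that (\ref{bpv}) is
nearly attained for suitably chosen primes \cite{BPV,Bzdega}. If the primes have
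nearly the same logarithm, then no choice is needed to reach the base $2$.
\begin{Thm}
\label{near}
Let $k=\omega(n)\ge 64$, and suppose that all prime factors of $n$ lie in
$[P,P^{1+1/\sqrt k}]$. Then
$$\frac{2^k}{500k^3}\le\frac{\log H(n)}{\log P}\le\frac{\log A(n)}{\log P}\le 2^k.$$
\end{Thm}
{\it Proof}. Put $\lambda=1+1/\sqrt k\le 9/8$ and $y=\lambda\log P$. Then
$y\ge\log 311$. In particular $n$ is odd, and the upper bound follows from
(\ref{bpv}).

Trivially $n$ is $(k,y)$-spread. Let $R$ be the set of all its prime factors and
put $t=2\pi/((1+\lambda)\log P)$. Then $\pi\le ty\le 18\pi/17$ and $t<0.9$. For
$p\in R$ we have
$$|t\log p-\pi|\le\pi\frac{\lambda-1}{\lambda+1}\le\frac{\pi}{2\sqrt k},$$
and therefore
$$\prod_{p\in R}|1-p^{-it}|\ge\Big(2\cos\frac{\pi}{4\sqrt k}\Big)^k
\ge 2^k\Big(1-\frac{\pi^2}{32}\Big)>0.69\cdot2^k.$$
By Lemma \ref{spread},
$\log H(n)\ge y\big(2^k/(482k^3)-5k^3\big)\ge 2^ky/(500k^3)$. \qed\\

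Maier \cite{Maier} showed that if $\delta(m)\to 0$, then $A(m)\ge m^{\delta(m)}$
for all $m$ outside a set of density zero. The hypothesis of Theorem \ref{main}
passes from an integer to its multiples, and this yields a short proof of a
stronger statement.
\begin{Thm}
\label{multiples}
Let $\delta(m)\to0$ as $m\to\infty$. For all $m$ outside a set of density zero
we have $H(n)\ge m^{\delta(m)}$ for every multiple $n$ of $m$.
\end{Thm}
{\it Proof}. Let $b$ and $c$ be positive integers. For $m\le x$ and
$1\le i\le c$, let $N_i(m)$ be the number of prime factors of $m$ in
$(P_i,P_i^2]$, where $P_i=x^{2^{-b-i-1}}$. These intervals are disjoint. If
$r_1+\cdots+r_c\le 2^b$, then a product containing $r_i$ primes from the $i$th
interval for each $i$ is at most $\sqrt x$. By Mertens' theorem it follows that
$$\lim_{x\to\infty}\frac1x\sum_{m\le x}\prod_{i=1}^c\binom{N_i(m)}{r_i}
=\prod_{i=1}^c\frac{(\log2)^{r_i}}{r_i!}.$$
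These are the joint binomial moments of $c$ independent Poisson variables with
mean $\log 2$. Let $\theta<1$ be the probability that such a variable is less
than $64$. By the method of moments, if $b$ is large in terms of $c$, then for
all large $x$ at most $2\theta^cx$ integers $m\le x$ have $N_i(m)<64$ for every
$i$. For each of the other $m\le x$, and each multiple $n$ of $m$, Theorem
\ref{main} gives
$$H(n)\ge P_c\ge m^{2^{-b-c-1}}.$$
So the exceptional set has upper density at most $2\theta^c$, and $c$ is
arbitrary. \qed

\section{Coefficient convexity and the remaining case}
Gallot and Moree \cite{GM} call $\Phi_n$ {\it coefficient convex} if its
coefficients, together with $0$, form a set of consecutive integers. They
deduced from the jump one property that $\Phi_{pqr}$ is coefficient convex, gave
examples of order four that are not, and raised the problem of determining the
$n$ for which $\Phi_n$ is. Our bounds decide this when there are many prime
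factors and they are not too far apart.
\begin{Thm}
Let $p_1<\cdots<p_k$ be the prime factors of $n$. If $k\ge64$ and
$p_k\le p_1^2$, or if $k\ge j_0$ and $p_k\le p_1^{1.17^k}$, then $\Phi_n$ is not
coefficient convex.
\end{Thm}
{\it Proof}. Put $n_0=p_1\cdots p_k$. The polynomial $\Phi_n$ has at most
$\varphi(n_0)+1\le n_0$ non-zero coefficients. If it is coefficient convex, then
it has at least $A(n)$ of them, and so $A(n)\le n_0\le p_k^k$. This contradicts
Theorem \ref{main} in the first case and Theorem \ref{long} in the second, both
taken with $P=p_1$. \qed\\

We have not proved that the order of a flat cyclotomic polynomial is bounded.
By Corollary \ref{growth}, it remains to treat those $n$ for which $\log p_i$
grows at least like $1.17^i$ along every long stretch of consecutive prime
factors. This case includes the integers in which each prime factor exceeds the
product of the smaller ones. For them the cost of discarding primes in Lemma
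\ref{mellin} outweighs the gain, and a different argument is needed.

\end{document}
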